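# Smooth Approximation of Rough Surfaces and the Image of the Surface Signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rough surface is a Hölder surface together with postulated values for the first levels of its signature on all rectangles. The extension theorems of Lee and of Chevyrev, Diehl, Ebrahimi-Fard and Tapia recover the remaining levels. They leave open whether the postulated data come from actual surfaces, which integrals they determine, and which signatures occur.

In this article, we answer these questions for maps from a cube of any dimension $n$, up to an arbitrarily small loss in the Hölder exponent $\rho$. For every $\rho$, each rough surface or membrane is a limit of smooth maps, and each Hölder map has a rough lift. Integrals of differential forms, and the surface holonomy of all smooth fake-flat 2-connections, have unique continuous extensions. Finally, for $\rho\le n/(n+1)$, the signatures of closed rough membranes are exactly the compactly supported closed currents of order at most $n/\rho-n$ whose support has upper box dimension at most $n/\rho$.

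## 1. Introduction

### 1.1. Paths

A weakly geometric $\rho$-rough path in $V=\mathbb R^d$ assigns a truncated signature to each time interval, subject to Chen's identity and Hölder bounds. Three theorems show that these axioms are the right ones.

1. **Lifts exist.** Every Hölder path underlies a rough path, after an arbitrarily small loss of regularity [LV07].
2. **Smooth paths are dense.** Every $\rho$-rough path is a limit of smooth paths in the $\sigma$-Hölder metric, for all $\sigma<\rho$ [FV06].
3. **Calculus is continuous.** Integrals of 1-forms and parallel transport depend continuously on the rough path [Lyo98].

The second statement shows that no relation satisfied by smooth paths has been left out of the axioms. It also makes the extensions in the third statement unique.

### 1.2. Surfaces

Kapranov [Kap15] introduced a signature for surfaces and higher dimensional membranes. Lee [Lee24] and Chevyrev, Diehl, Ebrahimi-Fard and Tapia [CDET24] used it to define *rough surfaces*, and proved that the levels up to $\lfloor 2/\rho\rfloor$ determine all others. To our knowledge, none of the three theorems above was available for rough surfaces. Integration of differential forms and the passage to higher dimensions are both posed as problems in [Lee24, Section 6].

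The usual proof of density for paths replaces the path on each short interval by a geodesic with the same truncated signature. A rough surface, however, prescribes a rough path on *every* horizontal and vertical line, together with a surface element on every rectangle. Correcting one of these disturbs the others, and an error of the natural size in each cell of a fine grid has a divergent sum.

### 1.3. Contributions

We define *rough membranes* on $[0,1]^n$ for all $n$. For $n=2$ they include all the rough surfaces of [Lee24]. We write $\rho-$ for the property of being $\sigma$-Hölder for every $\sigma<\rho$.

#### 1.3.1. Smooth approximation

Our main result is stated formally in Theorem 4.1 and Corollary 3.4.

**Theorem 1.1 (Informal).** *Let $n\ge1$ and $\rho\in(0,1]$. Every $\rho$-rough membrane is a limit of smooth maps in the $\sigma$-Hölder rough metric, for all $\sigma<\rho$. Every $\rho$-Hölder map has a $(\rho-)$-rough lift, which can be chosen continuously.*

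Thus Chen's identity, the shuffle relations, additivity and Stokes' formula are the only relations among signatures of boxes which survive in the limit.

Our metric measures a box by its diameter. It is weaker than the metric of [Lee24], which also controls mixed increments, and we do not prove density for that metric. The weaker metric suffices for all the continuity statements below. Moreover, the lifting statement is false if the mixed conditions are imposed (Remark 2.4).

#### 1.3.2. Integration and holonomy

The next result is stated formally in Theorems 5.1 and 5.2.

**Theorem 1.2 (Informal).** *The integral of a $k$-form of class $C^s$, $s>k/\rho-k$, has a unique continuous extension from smooth maps to $(\rho-)$-rough membranes. For $n=2$, so does the surface holonomy of every smooth fake-flat 2-connection, translation invariant or not.*

#### 1.3.3. The image of the signature

The signature of a membrane with trivial boundary is its *current*, that is, the collection of integrals of all $n$-forms. We determine which currents occur throughout the range $\rho\le n/(n+1)$, where Züst's integral [Züs11] is unavailable. The formal statement is Theorem 6.1.

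**Theorem 1.3 (Informal).** *Let $n\ge2$ and $\rho\le n/(n+1)$. A compactly supported closed $n$-current is the signature of a closed $(\rho-)$-rough membrane if and only if it has order at most $n/\rho-n$ and its support has upper box dimension at most $n/\rho$.*

In particular, every compactly supported closed 2-current is the signature of a rough sphere. No condition on integrality or genus remains. Corollary 6.4 extends the description to surfaces with boundary.

### 1.4. Related Work

The algebraic input is Kapranov's description of the free crossed module in terms of polynomial forms [Kap15, Section 1.5]. Bischoff and Lee [BL25] split the signature of a smooth surface into a boundary part and a current. Local abelianization of fake-flat connections, used in Theorem 5.2, appears in [Gas18, SS19]. Surface holonomy in the Young regime is treated in [LO23, CDET24].

Integration of irregular forms under Young-type conditions is studied in [Züs11, ST21, CS24, Bou25]. Currents obtained from Hölder maps in that regime are studied in [Züs18, Bou25].

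Several of our tools adapt known ideas.

- Lemma 3.1 is a version for boxes of Hairer's reconstruction theorem [Hai14]. For large exponents it is a sewing lemma, as in [Har21, ST21].
- For paths, the continuity of lifts and the action which relates different lifts are treated in [TZ20, BZ22].
- Generating a Lie bracket by oscillations with a single resonance is the method of Sussmann and Liu [SL91, Liu97]. Removing an error one elementary piece at a time goes back to Nash [Nas54].
- Section 6 uses a smooth, high order variant of the Federer–Fleming deformation [FF60], and the usual construction of a Hölder curve through a set of small box dimension (see [BNV19]).

## 2. Rough Membranes

In this section, we define rough membranes and relate them to rough surfaces. Throughout, $I=[0,1]^n$ carries the maximum norm. We write $A\lesssim B$ when $A\le CB$ with a constant independent of the boxes, base points and scales under consideration.

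### 2.1. Boxes, Forms and Signatures

**Boxes.** Let $J\subset\{1,\dots,n\}$ have $k$ elements. A *$k$-box* with directions $J$ is a product $F=\prod_iF_i\subset I$, where $F_i$ is a closed interval (possibly of length zero) for $i\in J$ and a point otherwise. It is oriented by the order of $J$. Its *plane* is obtained by replacing $F_i$ with $[0,1]$ for $i\in J$. We write $|F|$ for its diameter, and $X_F$ for the value of a map $X$ at its lowest corner.

A *$k$-cochain* is a function of $k$-boxes which is continuous in the endpoints and additive when a box is cut in two. For $k\ge1$, set $\|f\|_\gamma=\sup_F|f(F)|/|F|^\gamma$. Cutting a box into many equal pieces shows that an additive function satisfies

$$\|f\|_\gamma<\infty\ \text{ and }\ \gamma>k\quad\Longrightarrow\quad f=0. \tag{2.1}$$

**Polynomial forms.** The *level* of a monomial form $v^{i_1}\cdots v^{i_m}\,dv^{j_1}\wedge\dots\wedge dv^{j_k}$ on $V$ is $m+k$. Let $P^k_\ell$ be the span of the monomial $k$-forms of level $\ell$, and $P^k_{\le N}=\bigoplus_{\ell\le N}P^k_\ell$. The differential preserves the level, and the complex $P^\bullet_\ell$ is exact for $\ell\ge1$.

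For $u\in V$, let $\beta_u$ be the form obtained from $\beta$ by substituting $v-u$ for $v$. If $\beta\in P^k_\ell$, then

$$\beta_u=\beta_{u'}+\sum_{j<\ell}(\beta^j)_{u'}, \tag{2.2}$$

where $\beta^j\in P^k_j$ is a homogeneous polynomial of degree $\ell-j$ in $u-u'$.

**Path signatures.** Let $G_0^N$ be the group of group-like elements in the tensor algebra of $V$ truncated at level $N$. Let $\mathfrak g^{(\ell)}$ be the level $\ell$ part of the free Lie algebra. The kernel of $G_0^\ell\to G_0^{\ell-1}$ is the central subgroup $1+\mathfrak g^{(\ell)}$, and $g(1+e)=g+e$ for $e\in\mathfrak g^{(\ell)}$. By Chow's theorem, every element of $G_0^N$ is the truncated signature $S(x)$ of a smooth path which is constant near its endpoints [FV10, Chapter 7].

For $\alpha\in P^1_{\le N}$, the shuffle product gives a graded bilinear pairing with $\langle S(x),\alpha\rangle=\int_x\alpha$ for paths starting at $0$. Hence

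$$\langle g,df\rangle=f(g^{(1)})-f(0),\qquad \langle gh,\alpha\rangle=\langle g,\alpha\rangle+\langle h,\alpha_{-g^{(1)}}\rangle\qquad(g,h\in G_0^N). \tag{2.3}$$

### 2.2. Hölder Membranes

**Definition 2.1.** A *membrane of level $N$* is a triple $\mathbb X=(X,\mathbf x,\Phi)$ with the following properties.

1. $X:I\to V$ is continuous.
2. $F\mapsto\mathbf x_F\in G_0^N$ is a continuous function of 1-boxes. It is multiplicative along each line, and $\mathbf x_F^{(1)}$ is the increment of $X$ over $F$.
3. For $0\le k\le n$, the map $\Phi$ assigns linearly to $\omega\in P^k_{\le N}$ a $k$-cochain $F\mapsto\Phi_F(\omega)$, with $\Phi_F(d\omega)=\Phi_{\partial F}(\omega)$.
4. On 0-forms $\Phi(f)=f\circ X$, and on 1-forms $\Phi_F(\alpha)=\langle\mathbf x_F,\alpha_{-X_F}\rangle$.

Its *local data* of level $\ell$ on a $k$-box $F$ are $\mathbb X^{(\ell)}_F=\mathbf x_F^{(\ell)}$ if $k=1$, and the functional $\mathbb X_F^{(\ell)}:\beta\mapsto\Phi_F(\beta_{X_F})$ on $P^k_\ell$ if $k\ge2$. Let $\mathcal M_N^\rho$ be the set of membranes with $\|\mathbb X_F^{(\ell)}\|\lesssim|F|^{\ell\rho}$ for $1\le\ell\le N$, with the metric

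$$d_\rho(\mathbb X,\mathbb Y)=|X_0-Y_0|+\max_{1\le\ell\le N}\ \sup_F\frac{\|\mathbb X^{(\ell)}_F-\mathbb Y_F^{(\ell)}\|}{|F|^{\ell\rho}} .$$

We give $\mathcal M_N^{\rho-}=\bigcap_{\sigma<\rho}\mathcal M_N^\sigma$ the metrizable topology generated by all $d_\sigma$, $\sigma<\rho$. For $N=\lfloor n/\rho\rfloor$, the elements of $\mathcal M_N^\rho$ and of $\mathrm{RM}^{\rho-}:=\mathcal M_N^{\rho-}$ are called *$\rho$-rough* and *$(\rho-)$-rough membranes*.

A membrane of level one is simply a continuous map. A smooth map $Y$ has a canonical lift $\mathbf S_N(Y)$, with $\mathbf x_F=S(Y|_F)$ and $\Phi_F(\omega)=\int_FY^*\omega$. We call $\mathbb X$ *closed* if $X=0$ on $\partial I$ and the local data vanish on all boxes in $\partial I$.

By (2.2), every $\mathbb X\in\mathcal M_N^\sigma$ satisfies, for $\beta\in P^k_\ell$,

$$|\Phi_F(\beta_u)|\lesssim\|\beta\|\,r^{\ell\sigma}\qquad\text{whenever } |F|\le r \text{ and } |u-X_F|\lesssim r^\sigma. \tag{2.4}$$

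**Lemma 2.2.** *Suppose that a sequence is bounded in $\mathcal M_N^\tau$, and that its underlying maps and local data converge uniformly. Then the limit lies in $\mathcal M_N^\tau$, and the sequence converges in $d_\sigma$ for all $\sigma<\tau$.*

*Proof.* The axioms and bounds pass to uniform limits. For convergence, use $\min(\epsilon,r^{\ell\tau})\le\epsilon^{1-\sigma/\tau}r^{\ell\sigma}$. ∎

### 2.3. Relationship with Rough Surfaces

Consider the group

$$G_1^N=\big\{(g,\mu)\in G_0^N\times(P^2_{\le N})^*:\ g^{(1)}=0,\ \ \mu(d\alpha)=\langle g,\alpha\rangle\text{ for all }\alpha\in P^1_{\le N}\big\}$$

with product $(gg',\mu+\mu')$. It is a crossed module over $G_0^N$, with

$$\delta(g,\mu)=g,\qquad h\rhd(g,\mu)=\big(hgh^{-1},\ \beta\mapsto\mu(\beta_{-h^{(1)}})\big).$$

Kapranov [Kap15, Section 1.5] proves that the graded map

$$[v_1,\dots[v_m,v\wedge w]\dots]\longmapsto\Big([v_1,\dots[v_m,[v,w]]\dots],\ \ \beta\mapsto\big(\partial_{v_1}\cdots\partial_{v_m}\beta(v,w)\big)(0)\Big)$$

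identifies the free crossed module of Lie algebras with the corresponding fibre product. Hence $G_1^N$ is the group of truncated surface signatures of [Lee24], in other graded coordinates. In these coordinates, the signature of a smooth surface with $X_0=0$ is $\big(S(\partial X),\ \beta\mapsto\int X^*\beta\big)$; see also [BL25]. In higher degrees, the same theorem identifies Kapranov's spaces with duals of spaces of polynomial forms, which explains Definition 2.1 for $n>2$.

**Proposition 2.3.** *For $n=2$, the elements of $\mathcal M^\rho_N$ with $X_0=0$ correspond to the continuous multiplicative double group functionals of [Lee24] whose level $\ell$ components are $O(|F|^{\ell\rho})$. In particular, every $\rho$-rough surface of [Lee24] is a $\rho$-rough membrane.*

*Proof.* Write the surface component of such a functional as $(g_F,\mu_F)$. The boundary condition says that $g_F$ is the product of the path components around $\partial F$. At level one, it shows that the path increments are those of a map $X$.

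Put $\Phi_F(\omega)=\mu_F(\omega_{-X_F})$. Horizontal and vertical multiplicativity then say that $\Phi$ is additive, and the relation defining $G_1^N$ is Stokes' formula. These steps are reversible, and a graded polynomial change of coordinates preserves the bounds. Finally, the regularity conditions of [Lee24] imply both continuity and these bounds. ∎

**Remark 2.4.** The definition in [Lee24] also requires $t\mapsto\mathbf x_{[0,1]\times\{t\}}$ to be $\rho/2$-Hölder. For $\frac12<\rho<\frac23$, consider the $\rho$-Hölder surface

$$X_{s,t}=\sum_{j\ge0}2^{-j\rho}\big(\cos(2^{j+1}\pi s),\ \sin(2^{j+1}\pi s)\cos(2^{j+1}\pi t)\big).$$

Since $2\rho>1$, the second level of any lift is given by Young integrals. We have $\int_0^1X^1\,d_sX^2=\pi\sum_j2^{j(1-2\rho)}\cos(2^{j+1}\pi t)$, whose Hölder exponent is $2\rho-1<\rho/2$. So this surface has no lift satisfying the mixed condition.

## 3. Lifting Hölder Maps

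In this section, we show that a membrane can always be extended by one level, continuously, and we describe all of its extensions.

### 3.1. Reconstruction on Boxes

Fix $k\ge1$. A *germ* is a jointly continuous family $\Xi_z(F)$, indexed by $k$-boxes $F$ and points $z$ in the plane of $F$, which is additive in $F$. Let $[\Xi]_\gamma$ be the least constant such that

$$|\Xi_z(F)-\Xi_{z'}(F)|\le[\Xi]_\gamma\operatorname{diam}(F\cup\{z,z'\})^\gamma .$$

**Lemma 3.1.** *Let $\gamma>0$ with $\gamma\notin\{1,\dots,k\}$. There is a linear map $\mathcal R$ from germs with $[\Xi]_\gamma<\infty$ to $k$-cochains such that*

$$|\mathcal R\Xi(F)-\Xi_z(F)|\lesssim[\Xi]_\gamma\operatorname{diam}(F\cup\{z\})^\gamma. \tag{3.1}$$

*It depends on $\gamma$ only through the set of integers in $\{1,\dots,k\}$ below $\gamma$. If $\gamma>k$, the Riemann sums $\Xi^m$ defined below converge to $\mathcal R\Xi$ with uniform error $O([\Xi]_\gamma2^{-m(\gamma-k)})$.*

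*Proof.* We work in a plane with directions $J$ and normalize $[\Xi]_\gamma\le1$. For a dyadic cube $Q$ of this plane with lowest corner $z_Q$, put

$$\Xi^m(F)=\sum_{|Q|=2^{-m}}\Xi_{z_Q}(F\cap Q),\qquad D_Q(F)=\sum_{Q'\text{ child of }Q}(\Xi_{z_{Q'}}-\Xi_{z_Q})(F\cap Q').$$

Then $\Xi^{m+1}-\Xi^m=\sum_{|Q|=2^{-m}}D_Q$, and $|D_Q|\lesssim|Q|^\gamma$.

For $i\in J$, define an operator on cochains supported in $Q$ by

$$(E_iD)(F)=\frac{|F_i\cap Q_i|}{|Q|}\,D(F\text{ with }F_i\text{ replaced by }Q_i).$$

These operators commute. For $K\subset J$, let $D_{Q,K}=\prod_{i\in K}E_i\prod_{i\in J\setminus K}(1-E_i)D_Q$, so that $\sum_KD_{Q,K}=D_Q$. We have $|D_{Q,K}(F)|\lesssim|Q|^\gamma\prod_{i\in K}|F_i\cap Q_i|/|Q|$. Moreover, $D_{Q,K}(F)=0$ unless $Q_i$ contains an endpoint of $F_i$ for every $i\in J\setminus K$. Therefore

$$\sum_{|Q|=h}|D_{Q,K}(F)|\lesssim h^{\gamma-\#K}|F|^{\#K}. \tag{3.2}$$

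We keep only the components which are summable at small scales, and define

$$\mathcal R\Xi=\Xi^0+\sum_Q\ \sum_{\#K<\gamma}D_{Q,K}.$$

By (3.2), the series converges uniformly in $F$ and in the choice of plane, so its sum is a cochain.

Let $r=\operatorname{diam}(F\cup\{z\})$, and choose $m$ with $2^{-m-1}<r\le2^{-m}$. Then

$$\mathcal R\Xi-\Xi^m=\sum_{|Q|\le2^{-m}}\ \sum_{\#K<\gamma}D_{Q,K}\ -\sum_{|Q|>2^{-m}}\ \sum_{\#K>\gamma}D_{Q,K}.$$

By (3.2), both sums are $O(r^\gamma)$ on $F$. Also $|\Xi^m(F)-\Xi_z(F)|\lesssim r^\gamma$, because $F$ meets boundedly many cubes of size $2^{-m}$. This proves (3.1). If $\gamma>k$, no component is discarded, and (3.2) gives the rate. ∎

### 3.2. Adding One Level

**Proposition 3.2.** *For $\ell\ge2$, the truncation $\mathcal M^{\rho-}_\ell\to\mathcal M^{\rho-}_{\ell-1}$ has a continuous section $\mathcal E$, which sends closed membranes to closed membranes.*

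*Proof.* Take $\sigma<\rho$ so close to $\rho$ that $[\ell\sigma,\ell\rho)$ contains no integer, and let $\gamma=\ell\sigma$. The map $\mathcal R$ is the same for all such $\sigma$. Let $\mathbb X\in\mathcal M_{\ell-1}^{\rho-}$.

**Step 1: Lines.** Identify a line with $[0,1]$, and set $\mathbf x_{t,s}=\mathbf x_{s,t}^{-1}$. Let $y_{s,t}=\exp\log\mathbf x_{s,t}\in G_0^\ell$, where the logarithm is truncated at level $\ell-1$ and the exponential at level $\ell$. Then

$$\kappa(z,s,t)=y_{z,s}\,y_{s,t}\,y_{t,z}-1$$

lies in $\mathfrak g^{(\ell)}$ and is $O(\operatorname{diam}\{z,s,t\}^\gamma)$. By centrality,

$$\kappa(z,s,t)+\kappa(z,t,u)=\kappa(z,s,u)+\kappa(s,t,u).$$

Hence $\Xi_z([s,t])=\kappa(z,s,t)-\kappa(0,s,t)$ is additive in $[s,t]$, and $[\Xi]_\gamma<\infty$. Define

$$\tilde{\mathbf x}_{s,t}=y_{s,0}\,y_{0,t}-\mathcal R\Xi([s,t])=y_{s,t}+(\Xi_s-\mathcal R\Xi)([s,t]).$$

The first expression shows that $\tilde{\mathbf x}$ is multiplicative with values in $G_0^\ell$. The second gives the required bound, by (3.1). We define $\Phi$ on 0-forms and 1-forms by Definition 2.1(4). It is additive and satisfies Stokes' formula on 1-boxes by (2.3).

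**Step 2: Higher boxes.** Let $k\ge2$, and suppose that $\Phi$ has been extended to forms of degree less than $k$. On $dP^{k-1}_\ell$, put $\Phi_F(d\alpha)=\Phi_{\partial F}(\alpha)$. This is well defined, since a closed $\alpha$ is exact and $\partial\partial F=0$. The bound follows from (2.4) on the faces of $F$.

For $\beta$ in a fixed complement of $dP_\ell^{k-1}$ in $P^k_\ell$, the form $\beta-\beta_{X_z}$ has level at most $\ell-1$. We may therefore set

$$\Xi_z(F)=\Phi_F(\beta-\beta_{X_z}),\qquad\Phi(\beta)=\mathcal R\Xi .$$

Here $[\Xi]_\gamma<\infty$ by (2.2) and (2.4). Since $\Phi_F(\beta_{X_z})=(\mathcal R\Xi-\Xi_z)(F)$, the required bound is again (3.1).

**Step 3: Continuity.** In both steps, $\Xi_z-\Xi_{z'}$ is a polynomial in increments of $X$ and local data of $\mathbb X$, homogeneous of total level $\ell$. For $\mathbb X,\mathbb X'$ in a bounded set, the germs therefore satisfy $[\Xi-\Xi']_\gamma\lesssim d_\sigma(\mathbb X,\mathbb X')$. Applying (3.1) to $\Xi-\Xi'$ gives $d_\sigma(\mathcal E\mathbb X,\mathcal E\mathbb X')\lesssim d_\sigma(\mathbb X,\mathbb X')$.

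If $\mathbb X$ is closed, all the germs vanish on planes in $\partial I$, so $\mathcal E\mathbb X$ is closed. ∎

**Definition 3.3.** An *anomaly* of level $\ell\ge2$ is a pair $\eta=(\xi,\Psi)$. Here $\xi$ is a $\mathfrak g^{(\ell)}$-valued 1-cochain, and $\Psi$ assigns linearly a $k$-cochain to each element of $P^k_\ell$, for $0\le k\le n$. We require

$$\Psi=0\text{ on }P^0_\ell,\qquad\Psi(\alpha)=\langle\xi,\alpha\rangle\text{ on }P^1_\ell,\qquad\Psi_F(d\omega)=\Psi_{\partial F}(\omega).$$

Let $\mathcal L_\ell$ be the vector space of anomalies whose cochains have finite norms $\|\cdot\|_{\ell\sigma}$ for all $\sigma<\rho$, with the topology of these norms. The *degree $k$ part* of $\eta$ is its restriction to $k$-boxes. We call $\eta$ *smooth* if its cochains are integrals of smooth forms on $I$.

Extend $\Psi$ by zero to lower levels, and set $\mathbb X+\eta=(X,\mathbf x+\xi,\Phi+\Psi)$. This adds $\eta$ to the level $\ell$ local data and changes no other local data. Thus $\mathcal L_\ell$ acts on $\mathcal M_\ell^{\rho-}$ by isometries of every $d_\sigma$. Subtracting the axioms for two extensions of the same membrane shows that the orbits are exactly the fibres of truncation. By (2.1),

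$$\text{the degree }k\text{ part of }\eta\in\mathcal L_\ell\text{ vanishes if }k<\ell\rho. \tag{3.3}$$

**Corollary 3.4.** *Every $(\rho-)$-Hölder map $I\to V$ has a lift in $\mathrm{RM}^{\rho-}$, depending continuously on the map. Every element of $\mathrm{RM}^{\rho-}$ extends uniquely and continuously to $\mathcal M_N^{\rho-}$ for all $N\ge\lfloor n/\rho\rfloor$.*

*Proof.* Iterate Proposition 3.2. By (3.3), $\mathcal L_\ell=0$ for $\ell>n/\rho$. ∎

By uniqueness, this extension agrees with that of [Lee24] on the rough surfaces considered there.

## 4. Smooth Approximation

Our goal in this section is the following.

**Theorem 4.1.** *For all $n,N\ge1$ and $\rho\in(0,1]$, the canonical lifts of smooth maps $I\to V$ are dense in $\mathcal M_N^{\rho-}$. In particular, for every $\rho$-rough membrane $\mathbb X$ there are smooth maps $Y^m$ with $d_\sigma(\mathbf S_{\lfloor n/\rho\rfloor}(Y^m),\mathbb X)\to0$ for all $\sigma<\rho$.*

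The proof has three parts.

1. **Profiles.** We construct periodic maps of rank at most $k$ whose mean effect vanishes below level $\ell$, on lines and boxes of all directions at once. At level $\ell$ they span all possible effects in degree $k$.
2. **Oscillation.** We add a profile to a smooth map, with frequency $\lambda$ and amplitude $\lambda^{-k/\ell}$. The lifts converge to the original lift plus an anomaly.
3. **Induction on the level.** The anomalies obtained as limits form a closed semigroup, which we show to be all of $\mathcal L_\ell$. The continuous section $\mathcal E$ then carries density from level $\ell-1$ to level $\ell$.

### 4.1. Profiles

Fix $1\le k\le n$ and $\ell>k$. Signatures are truncated at level $\ell$.

**Definition 4.2.** A *$(k,\ell)$-profile* is a smooth map $c:\mathbb R^n\to V$, which is $2\pi$-periodic in each variable, with the following properties.

- **(P1)** The differential of $c$ has rank at most $k$.
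- **(P2)** On each line parallel to an axis, the signature of $c$ over one period is $1+e$ with $e\in\mathfrak g^{(\ell)}$. If $k=1$, then $e=e_i$ depends only on the direction $i$ of the line.
- **(P3)** Let $\beta\in P^q_j$ with $q\ge1$ and $j\le\ell$. Then $c^*\beta$ is the sum of a constant form $\mathfrak m(\beta)$, which is zero if $j<\ell$, and a form whose Fourier frequencies have no vanishing coordinate.

The *charge* of $c$ is

$$\frac1{2\pi}\sum_ie_i\,dx_i\ \in\ \mathcal K_1:=\mathfrak g^{(\ell)}\otimes(\mathbb R^n)^*\qquad\text{if }k=1,$$

$$\mathfrak m|_{P^k_\ell}\ \in\ \mathcal K_k:=\operatorname{Hom}\big(P^k_\ell/dP^{k-1}_\ell,\ \Lambda^k(\mathbb R^n)^*\big)\qquad\text{if }k\ge2 .$$

The second expression is well defined because the differential of a periodic form has mean zero.

**Proposition 4.3.** *The space $\mathcal K_k$ has a basis such that each basis vector and its negative are charges of $(k,\ell)$-profiles.*

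*Proof.* Suppose first that $k=1$. Given $e\in\mathfrak g^{(\ell)}$, Chow's theorem gives a smooth $2\pi$-periodic loop $c_0$ with $c_0(0)=0$ and signature $1+e$. For $\zeta\in(\mathbb Z\setminus\{0\})^n$, put $c(x)=c_0(\zeta\cdot x)$. Since $e$ is central, (P2) holds with $e_i=\zeta_ie$. For a 1-form $\beta$, the mean of $c_0^*\beta$ is $\langle e,\beta\rangle/2\pi$, so (P3) holds. The charges $e\otimes\zeta/2\pi$ span $\mathcal K_1$.

From now on, let $k\ge2$.

**Step 1: Construction.** Choose $\nu_1,\dots,\nu_\ell\in\mathbb Z^n$ with sum zero, spanning a space of dimension at most $k$. Assume that they are *nonresonant*, in the sense that

$$\sum_mp_m\nu_m\text{ has no vanishing coordinate if }p\in\mathbb Z^\ell,\ \ \|p\|_1\le\ell,\ \ p\notin\{0,\pm(1,\dots,1)\}. \tag{4.1}$$

We show in Step 4 that such frequencies exist. Choose vectors $v_1,\dots,v_\ell\in V$ and phases with $\sum_m\phi_m=-k\pi/2$, and put

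$$c(x)=\sum_{m=1}^\ell v_m\cos\theta_m,\qquad\theta_m=\nu_m\cdot x+\phi_m .$$

Property (P1) is clear.

**Step 2: Property (P3).** For $\beta\in P^q_j$, the form $c^*\beta$ is a linear combination of terms

$$\prod_m\cos^{a_m}\theta_m\ \bigwedge_{m\in K}\sin\theta_m\,d\theta_m,\qquad\#K=q,\quad q+\sum_ma_m=j .$$

Such a term is odd in $\theta_m$ for each $m\in K$. As $q\ge1$, it involves only modes $e^{ip\cdot\theta}$ with $0<\|p\|_1\le j$. So (P3) follows from (4.1), and the constant part comes from $p=\pm(1,\dots,1)$.

**Step 3: Property (P2).** On a line in direction $i$, the map $c$ has the form

$$u\mapsto\sum_mv_m\cos(w_mu+\psi_m),$$

where $w_m$ is the $i$th coordinate of $\nu_m$. We show by induction on $1\le j<\ell$ that the level $j$ signature $f_j(\psi)$ of this loop over $[0,2\pi]$ vanishes for *all* $\psi\in\mathbb R^\ell$.

The function $f_j$ is a trigonometric polynomial with modes $\|p\|_1\le j$. Replacing $\psi$ by $\psi+tw$ moves the base point of the loop, and so conjugates its signature. The lower levels vanish, so conjugation does not change level $j$. Hence only modes with $p\cdot w=0$ occur, and $f_j$ is constant by (4.1). At $\psi=0$ the loop is invariant under $u\mapsto2\pi-u$. It therefore retraces itself and has trivial signature. Thus $f_j=0$.

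**Step 4: The charges span.** Write the value of $\beta\in P^k_\ell$ at $v$ as $B(v,\dots,v;\,\cdot\,)$. Here $B$ is symmetric in its first $\ell-k$ arguments and alternating in its last $k$. We extract the modes $\pm(1,\dots,1)$ from $c^*\beta$. By the choice of phases, this gives

$$\mathfrak m(\beta)=2^{1-\ell}(\ell-k)!\sum_{\#K=k}B(v_{K^c};v_K)\bigwedge_{m\in K}\nu_m. \tag{4.2}$$

Replacing $v_1$ by $-v_1$ changes its sign.

Parametrize the frequencies by $\nu_m=\sum_{i=1}^kb_{mi}\zeta_i$, where $\zeta_i\in\mathbb R^n$ and $\sum_mb_{mi}=0$. Each condition in (4.1) says that a polynomial in $(b,\zeta)$ does not vanish. This polynomial is nonzero, since $p$ is not a multiple of $(1,\dots,1)$. The nonresonant integer parameters are therefore Zariski dense. The right side of (4.2) is polynomial in $(b,\zeta)$, so its value at *any* real parameter lies in the span of the charges.

Take $\nu_i=\zeta_i$ for $i\le k$ and $\nu_{k+1}=-\sum_i\zeta_i$. For $m>k+1$, take $\nu_m=0$ and $v_m=v$. The sum in (4.2) becomes $\zeta_1\wedge\dots\wedge\zeta_k$ times

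$$\sum_{m=1}^{k+1}(-1)^{k+1-m}B(v_m,v,\dots,v;\,v_1,\dots,\widehat{v_m},\dots,v_{k+1})=\frac{(-1)^k}{\ell-k}\,d\beta|_v(v_1,\dots,v_{k+1}).$$

The common kernel of these functionals of $\beta$ is the space of closed forms, which is $dP_\ell^{k-1}$. Hence the charges span $\mathcal K_k$. ∎

### 4.2. Oscillation

**Proposition 4.4.** *Let $c$ be a $(k,\ell)$-profile with $\tau:=k/\ell\ge\rho$, and let $a:I\to\mathbb R$ be smooth. There is a smooth $\eta\in\mathcal L_\ell$ which vanishes in degrees below $k$, whose degree $k$ part is given by integrating $a^\ell$ times the charge of $c$, and which has the following property. For every smooth $Y:I\to V$, the maps*

$$X^\lambda(x)=Y(x)+\epsilon\,a(x)\,c(\lambda x),\qquad\epsilon=\lambda^{-\tau},$$

*satisfy $\mathbf S_\ell(X^\lambda)\to\mathbf S_\ell(Y)+\eta$ in $\mathcal M_\ell^{\rho-}$ as $\lambda\to\infty$.*

*Proof.* By Lemma 2.2, it suffices to prove uniform bounds in $\mathcal M^\tau_\ell$ and to identify the uniform limit.

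Let $F$ be a box and $r=|F|$. The Lipschitz constant of $X^\lambda$ is $O(\lambda^{1-\tau})$. If $r\le1/\lambda$, the level $j$ data are therefore $O((\lambda^{1-\tau}r)^j)=O(r^{j\tau})$, and in particular tend to zero uniformly. So we may assume that $r\ge1/\lambda$, and then $\epsilon\le r^\tau$.

**Step 1: Lines.** Let $F=[s,s+r]$ lie in a line with coordinate $t$. We also write $c$ for the restriction of the profile to the corresponding line in $\mathbb R^n$. All estimates are uniform in this line, by periodicity.

By (P2), the path $\Gamma(u)=S(c|_{[0,u]})(1-ue/2\pi)$ in $G_0^\ell$ is periodic, and $\Gamma^{-1}\Gamma'=c'-e/2\pi$. Let $g(t)$ be obtained from $\Gamma(\lambda t)$ by multiplying level $i$ by $(\epsilon a(t))^i$. This dilation is an algebra homomorphism and $\epsilon^\ell=\lambda^{-k}$, so

$$g^{-1}g'=\epsilon\lambda a\,c'(\lambda t)-\frac{\lambda^{1-k}a^\ell}{2\pi}e+R,\qquad g^{(i)},\ R^{(i)}=O(\epsilon^i),$$

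where $R$ collects the terms containing $a'$.

Put $Z(t)=S(X^\lambda|_{[s,t]})$ and $W(t)=g(s)Z(t)g(t)^{-1}$. Then $W(s)=1$. In the equation for $W$, the large term $\epsilon\lambda ac'$ cancels:

$$W^{-1}W'=g\big(Y'+\epsilon a'c(\lambda t)-R\big)g^{-1}+\frac{\lambda^{1-k}a^\ell}{2\pi}e .$$

The first term is $Y'+O(\epsilon)$, and its level $i$ part is $O(\epsilon^{i-1})$. We have $r\epsilon^{i-1}\le r^{i\tau}$ and $r\lambda^{1-k}\le r^k=r^{\ell\tau}$. Expanding in iterated integrals gives $W^{(j)}=O(r^{j\tau})$ on $F$. The same bound follows for $Z=g(s)^{-1}Wg$, and

$$S(X^\lambda|_F)=S(Y|_F)+\frac{\lambda^{1-k}}{2\pi}\Big(\int_Fa^\ell\,dt\Big)e+O(\epsilon).$$

The middle term tends to zero if $k\ge2$. If $k=1$, it is the asserted degree one part of $\eta$.

**Step 2: Higher boxes.** Let $F$ have dimension $m\ge2$, let $u=Y_F$, and let $\beta\in P^m_j$ be a monomial with $j\le\ell$. Write $c_\lambda(x)=c(\lambda x)$, and substitute

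$$X^\lambda-u=(Y-u)+\epsilon a\,c_\lambda,\qquad dX^\lambda=dY+\epsilon\,c_\lambda\,da+\epsilon a\,dc_\lambda$$

into the $j$ factors of $\beta$. Then $(X^\lambda)^*\beta_u-Y^*\beta_u$ is a finite sum of terms

$$\epsilon^i\,\vartheta\wedge c_\lambda^*\beta',\qquad1\le i\le j,\quad\beta'\in P^q_i,\quad q\le\min(k,m).$$

The bound $q\le k$ comes from (P1). The form $\vartheta$ is a product of $j-i$ components of $Y-u$ or $dY$, and of $i$ factors $a$ or $da$.

Rescale $F$ by $1/r$. In the new coordinates, $\vartheta$ and its derivatives are $O(r^{j-i})$. The form $c_\lambda^*\beta'$ becomes $(\lambda r)^q$ times a translate of $c^*\beta'$ at frequency $\lambda r$. There are three kinds of contribution to the integral over $F$.

- If $q=0$, the contribution is $O(\epsilon^ir^{j-i})$.
- If $q\ge1$, consider the nonconstant part of $c^*\beta'$. By (P3), each of its coefficients is the mixed derivative, in all $m$ directions of $F$, of a smooth periodic function. Integrating by parts once in each direction gains a factor $(\lambda r)^{-m}\le(\lambda r)^{-q}$. The contribution is again $O(\epsilon^ir^{j-i})$.
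- The constant part occurs only if $i=j=\ell$. In the original coordinates it contributes $\lambda^{q-k}\int_F\vartheta\wedge\mathfrak m(\beta')$, where $\vartheta$ now involves only $a$ and $da$.

Contributions of the first two kinds are both $O(r^{j\tau})$ and $O(\epsilon)$. The third kind is $O(\lambda^{q-k}r^m)$, and $\lambda^{q-k}r^m\le r^{k-q+m}\le r^{\ell\tau}$.

The third kind tends to zero unless $q=k$, which requires $m\ge k$. When $q=k$, it is the integral of a smooth form independent of $\lambda$ and $Y$. If $m=k$, these terms add up to $\int_Fa^\ell\,\mathfrak m(\beta)$.

Finally, we move the centre from $Y_F$ to $X^\lambda_F$. These points differ by $O(\epsilon)$, so by (2.2) neither the bounds nor the limit change. The limit has the same truncation as $\mathbf S_\ell(Y)$. It therefore equals $\mathbf S_\ell(Y)+\eta$ for some $\eta\in\mathcal L_\ell$, and we have computed that $\eta$ has the stated form. ∎

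### 4.3. Proof of Theorem 4.1

We use induction on the level $\ell$. For $\ell=1$ the claim follows by mollification. Let $\ell\ge2$, and let $\mathcal C$ be the closure of the smooth lifts in $\mathcal M_\ell^{\rho-}$. Set

$$\mathcal A=\{\eta\in\mathcal L_\ell:\ \mathbf S_\ell(Y)+\eta\in\mathcal C\text{ for every smooth }Y\}.$$

The set $\mathcal A$ is closed. Since $\mathcal L_\ell$ acts by isometries, $\mathcal C+\eta\subset\mathcal C$ for $\eta\in\mathcal A$. Hence $\mathcal A+\mathcal A\subset\mathcal A$.

**Step 1: Smooth anomalies lie in $\mathcal A$.** Let $\eta=(\xi,\Psi)\ne0$ be smooth, and let $k$ be the least degree in which it is nonzero. By (3.3), $k/\ell\ge\rho$. If $k\ge2$, then $\Psi$ vanishes on $dP_\ell^{k-1}$ by Stokes' formula. In particular $k<\ell$, because constant forms are exact. In all cases, the degree $k$ part of $\eta$ is given by a smooth function $I\to\mathcal K_k$.

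Expand this function in the basis of Proposition 4.3. Each coefficient is a difference of two positive smooth functions, and so has the form $a_+^\ell-a_-^\ell$ with $a_\pm$ smooth. Adding the anomalies of Proposition 4.4, we obtain a smooth $\eta'\in\mathcal A$ which agrees with $\eta$ in all degrees up to $k$. By downward induction on $k$, we have $\eta-\eta'\in\mathcal A$. Hence $\eta\in\mathcal A$.

**Step 2: $\mathcal A=\mathcal L_\ell$.** Let $\varphi$ be a smooth probability density supported in the interior of $I$. For $\eta\in\mathcal L_\ell$ and $0<h<1$, define

$$\eta^h(F)=\int\varphi(y)\,\eta\big((1-h)F+hy\big)\,dy .$$

This preserves the linear relations of Definition 3.3 and does not increase the norms. Moreover $\eta^h\to\eta$ uniformly, and hence in $\mathcal L_\ell$ by interpolation.

On boxes with directions $J$, a cochain is the rectangular increment of a continuous function $f$ on $I$. The corresponding cochain of $\eta^h$ is the rectangular increment of the smooth function $x\mapsto\int\varphi(y)f((1-h)x+hy)\,dy$. Thus $\eta^h$ is smooth. By Step 1 and closedness, $\eta\in\mathcal A$.

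**Step 3: Conclusion.** By Step 2, $\mathcal C$ is a union of fibres of the truncation map. Let $\mathbb X\in\mathcal M_\ell^{\rho-}$ have truncation $\mathbb X'$. By induction, there are smooth maps with $\mathbf S_{\ell-1}(Y^m)\to\mathbb X'$. The membrane $\mathcal E\mathbf S_{\ell-1}(Y^m)$ lies in the fibre of $\mathbf S_\ell(Y^m)$, and hence in $\mathcal C$. Since $\mathcal E$ is continuous, $\mathcal E\mathbb X'\in\mathcal C$. As $\mathbb X$ lies in the fibre of $\mathcal E\mathbb X'$, we conclude that $\mathbb X\in\mathcal C$. ∎

## 5. Integration and Surface Holonomy

In this section, we extend the classical operations on smooth maps to rough membranes.

### 5.1. Differential Forms

For $s>0$ not an integer and a form $\omega$ of class $C^s$, let $\mathcal T_u\omega$ be its Taylor polynomial of degree $\lfloor s\rfloor$ at $u$. By Corollary 3.4, $\Phi$ is defined on polynomial forms of every level. Norms of $\omega$ are taken on a ball containing $X(I)$.

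**Theorem 5.1.** *Let $1\le k\le n$, and let $\omega$ be a $k$-form of class $C^s$ with $s>k/\rho-k$ not an integer. For each $k$-box $F$, the map $Y\mapsto\int_FY^*\omega$ has a unique continuous extension $\mathbb X\mapsto\int_F\mathbb X^*\omega$ to $\mathrm{RM}^{\rho-}$. For $\sigma<\rho$ with $\gamma=(s+k)\sigma>k$, it is the only additive function of $F$ such that*

$$\Big|\int_F\mathbb X^*\omega-\Phi_F(\mathcal T_{X_F}\omega)\Big|\lesssim\|\omega\|_{C^s}|F|^\gamma. \tag{5.1}$$

*It depends only on the restriction of $\omega$ to a neighbourhood of $X(F)$. It agrees with $\Phi_F$ on polynomial forms, and satisfies Stokes' formula for smooth forms.*

*Proof.* By Taylor's theorem, $\mathcal T_{u'}\omega-\mathcal T_u\omega=\sum_{i\le s}(\beta^i)_u$, where $\beta^i\in P^k_{k+i}$ and $\|\beta^i\|\lesssim\|\omega\|_{C^s}|u-u'|^{s-i}$. By (2.4), the germ $\Xi_z(F)=\Phi_F(\mathcal T_{X_z}\omega)$ satisfies $[\Xi]_\gamma\lesssim\|\omega\|_{C^s}$, locally uniformly in $\mathbb X$. Define the integral to be $\mathcal R\Xi(F)$. Then (5.1) holds, and it characterizes the integral by (2.1).

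This characterization identifies the integral for polynomial forms and for smooth maps. The Riemann sums $\Xi^m(F)$ are continuous in $\mathbb X$ and converge locally uniformly, so the integral is continuous. For large $m$, they only involve $\omega$ near $X(F)$. Uniqueness of the extension and Stokes' formula follow from Theorem 4.1. ∎

### 5.2. General 2-Connections

Let $n=2$, and let $\delta:H_1\to H_0$ be a crossed module of finite dimensional Lie groups, with action $\rhd$. A *smooth fake-flat 2-connection* is a pair $A\in\Omega^1(V,\mathfrak h_0)$, $B\in\Omega^2(V,\mathfrak h_1)$ with $\delta B=F_A:=dA+\frac12[A,A]$.

The holonomy of a smooth surface $X$ is $\operatorname{Hol}(X)=h(1)$, where

$$h^{-1}h'(t)=\int_0^1U_{s,t}\rhd B(\partial_sX,\partial_tX)\,ds,\qquad h(0)=1. \tag{5.2}$$

Here $U_{s,t}$ is the parallel transport of $A$ along the image of the path $(0,0)\to(0,t)\to(s,t)$.

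**Theorem 5.2.** *For every smooth fake-flat 2-connection and every $\rho\in(0,1]$, the map $\operatorname{Hol}$ has a unique continuous extension $\mathrm{RM}^{\rho-}\to H_1$.*

*Proof.* We use the abelian gauge of [Gas18, SS19, BL25]. Let $u(v)$ be the transport of $A$ along the segment from $0$ to $v$. Replacing $(A,B)$ by $(uAu^{-1}-du\,u^{-1},\ u\rhd B)$ replaces $\operatorname{Hol}(X)$ by $u(X_0)\rhd\operatorname{Hol}(X)$. So we may assume that $A$ vanishes on radial vectors. Then $A|_v=\int_0^1F_A|_{tv}(tv,\cdot)\,dt$.

Put $b|_v=\int_0^1B|_{tv}(tv,\cdot)\,dt$. We have $\delta b=A$, so $\beta=B-F_b$ takes values in $\ker\delta$, which is central. If $\tilde U$ denotes the transport of $b$, then $\delta\tilde U=U$. By the Peiffer identity,

$$U\rhd B=\operatorname{Ad}_{\tilde U}F_b+\beta .$$

By the classical nonabelian Stokes formula, the solution of (5.2) with only the first term is the transport $P^b(\partial X)$ of $b$ around the boundary. Since the second term is central,

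$$\operatorname{Hol}(X)=P^b(\partial X)\,\exp\int_IX^*\beta .$$

The boundary of $\mathbb X$ is a rough path which depends continuously on $\mathbb X$. So the first factor extends continuously by Lyons' universal limit theorem [Lyo98, FV10]. The second factor extends by Theorem 5.1. Uniqueness follows from Theorem 4.1. ∎

## 6. The Image of the Signature

In this section, $n\ge2$, $p=n/\rho\ge n+1$ and $N=\lfloor p\rfloor$. We write $a_j\lessapprox2^{j\kappa}$ if $a_j\le C_\epsilon2^{j(\kappa+\epsilon)}$ for every $\epsilon>0$. A set has *upper box dimension at most $p$* if it can be covered by $\lessapprox2^{jp}$ balls of radius $2^{-j}$.

The *current* of $\mathbb X\in\mathrm{RM}^{\rho-}$ is $T_{\mathbb X}(\omega)=\int_I\mathbb X^*\omega$. A compactly supported current is determined by its values on polynomial forms. Thus $T_{\mathbb X}$ carries exactly the same information as $\Phi_I$, which is the signature of $\mathbb X$ when $\mathbb X$ is closed.

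Let $\mathcal D_p$ be the vector space of compactly supported $n$-currents $T$ on $V$ such that

- $|T(\omega)|\le C_s\|\omega\|_{C^s}$ for every $s>p-n$, and
- $\operatorname{supp}T$ has upper box dimension at most $p$.

Every $T_{\mathbb X}$ lies in $\mathcal D_p$. Indeed, the first condition follows from Theorem 5.1. The second holds because the support lies in $X(I)$, and $X$ is $\sigma$-Hölder for all $\sigma<\rho$. If $\mathbb X$ is closed, then $\partial T_{\mathbb X}=0$ by Stokes' formula. We prove the converse.

**Theorem 6.1.** *Let $n\ge2$ and $\rho\le n/(n+1)$. The currents of closed $(\rho-)$-rough membranes are exactly the $T\in\mathcal D_{n/\rho}$ with $\partial T=0$.*

We first write $T$ as the boundary of a sum of finitely supported currents. We then find a Hölder map which rests at each of their points, and insert them into a lift of this map.

### 6.1. Atomic Decomposition

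**Lemma 6.2.** *Let $T\in\mathcal D_p$ with $\partial T=0$. There are an integer $q$ and countably many $(n+1)$-currents $A_i$, each with a generation $j(i)\ge0$, such that $T(\omega)=\sum_iA_i(d\omega)$ for smooth $\omega$, and the following hold.*

1. *$A_i=\sum_{m\in\mathbb Z/q}A_{i,m}$, where $A_{i,m}$ evaluates a form at a point $y_{i,m}$ on an $(n+1)$-vector of norm at most $2^{-j(i)(n+1)}$. Moreover, $|y_{i,m}-y_{i,0}|\lesssim2^{-j(i)}$.*
2. *If $j(i)\ge1$, then $A_i$ vanishes on $P^{n+1}_{\le N}$.*
3. *There are $\lessapprox2^{jp}$ indices of generation $j$, and the set of all points $y_{i,m}$ has upper box dimension at most $p$.*

By (1), (2) and Taylor's theorem, every smooth $\omega$ satisfies

$$|A_i(d\omega)|\lesssim2^{-j(i)(N+1)}. \tag{6.1}$$

Since $N+1>p$, the series converges absolutely.

*Proof.* **Step 1: Local approximation operators.** Choose $\chi\in C_c^\infty(\mathbb R)$ whose integer translates sum to one. For a function $f$ on $\mathbb R$, let $L_yf$ be its Lagrange interpolant at $y,\dots,y+N+1$, and put

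$$\pi_0f=\sum_{y\in\mathbb Z}\chi(\cdot-y)L_yf,\qquad\pi_0(df)=d\pi_0f .$$

Let $\pi_j$ be the rescaling of $\pi_0$ to the grid $2^{-j}\mathbb Z$. Define $\kappa_j(df)=\pi_{j+1}f-\pi_jf$, and $\kappa_j=0$ on functions. Then $\pi_{j+1}-\pi_j=d\kappa_j+\kappa_jd$. On $V$, take the graded tensor products

$$\Pi_j=\pi_j^{\otimes d},\qquad K_j=\sum_{i=1}^d\pi_{j+1}^{\otimes(i-1)}\otimes\kappa_j\otimes\pi_j^{\otimes(d-i)} .$$

They satisfy $d\Pi_j=\Pi_jd$ and $\Pi_{j+1}-\Pi_j=dK_j+K_jd$.

Both operators have the form $\alpha\mapsto\sum_e(\int_e\alpha)\,\varphi_e$. Here $e$ runs over faces of the grid $2^{-j-1}\mathbb Z^d$, and the smooth form $\varphi_e$ is supported within $O(2^{-j})$ of $e$. On forms with polynomial coefficients of degree at most $N$, the operator $\Pi_j$ is the identity and $K_j$ vanishes. Taylor's theorem and scaling therefore give, for $0<t<N+1$,

$$\|K_j\alpha\|_{C^s}\lesssim2^{j(s-t-1)}\|\alpha\|_{C^t},\qquad\|\Pi_j\alpha-\alpha\|_{C^s}\lesssim2^{j(s-t)}\|\alpha\|_{C^t}, \tag{6.2}$$

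where $s\ge0$ in the first estimate and $0\le s\le t$ in the second.

**Step 2: A filling with small support.** The current $T\circ\Pi_0$ is a finite cubical cycle, so it bounds a finite cubical chain $U_0$. Put

$$U=U_0+\sum_{j\ge0}T\circ K_j .$$

For $t$ slightly larger than $p-n-1$, choose $s\in(p-n,t+1)$. By (6.2), the series converges and $|U(\alpha)|\lesssim\|\alpha\|_{C^t}$. Since $\partial T=0$, the sum $U(d\omega)$ telescopes to $\lim_jT(\Pi_j\omega)=T(\omega)$.

The current $T\circ K_j$ is carried by $\lessapprox2^{jp}$ faces of dimension $n+1$, all within $O(2^{-j})$ of $\operatorname{supp}T$. For $j\le m$, each face is covered by $O(2^{(m-j)(n+1)})$ balls of radius $2^{-m}$. The faces with $j>m$ lie within $O(2^{-m})$ of $\operatorname{supp}T$. As $p\ge n+1$, the support of $U$ has upper box dimension at most $p$.

**Step 3: Point masses.** We treat each coefficient of $U$ separately, as a distribution $u$. By (6.2),

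$$u(f)=u(\Pi_0f)+\sum_{j\ge1}u\big((\Pi_j-\Pi_{j-1})f\big).$$

The operator $f\mapsto\chi^{\otimes d}\cdot(\Pi_1-\Pi_0)f$ depends on finitely many values of $f$, and annihilates polynomials of degree at most $N$. Hence it equals a finite sum $\sum_b\nu_b(f)\psi_b$. Here $\psi_b\in C_c^\infty$, and each $\nu_b$ is a finitely supported measure which annihilates these polynomials.

After translating and rescaling, the $j$th term of the series becomes

$$\sum_{y,b}u(\psi_{j,y,b})\,\nu_{j,y,b}(f),$$

where $y$ runs over $2^{1-j}\mathbb Z^d$. The term $u(\Pi_0f)$ has the same form without the vanishing moments, and we give it generation $0$.

Only points $y$ within $O(2^{-j})$ of $\operatorname{supp}U$ contribute, and there are $\lessapprox2^{jp}$ of them. The supports of the $\psi_{j,y,b}$ have bounded overlap. With suitable signs, we thus have

$$\sum_{y,b}|u(\psi_{j,y,b})|=u\Big(\sum_{y,b}\pm\psi_{j,y,b}\Big)\lessapprox2^{j(p-n-1)} .$$

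Split each nonzero term into the least number of equal pieces of mass at most $2^{-j(n+1)}$. This produces $\lessapprox2^{jp}$ pieces, which are the $A_i$ of generation $j$. We pad with zero terms to obtain a common $q$.

There are $\lessapprox2^{mp}$ points of generation at most $m$, and the others lie within $O(2^{-m})$ of $\operatorname{supp}U$. This proves (3). ∎

### 6.2. A Hölder Map with Prescribed Plateaus

**Lemma 6.3.** *In the setting of Lemma 6.2, there are a $(\rho-)$-Hölder map $X:I\to V$ vanishing near $\partial I$, and disjoint closed cubes $Q_i$ in the interior of $I$, such that $X=y_{i,0}$ on $Q_i$ and*

$$2^{-j(i)}\le C_\sigma|Q_i|^\sigma\qquad\text{for every }\sigma<\rho. \tag{6.3}$$

*Proof.* **Step 1: A curve.** Form a tree whose vertices are a root, the half-open dyadic cubes of side $2^{-j}$, $j\ge0$, which contain some $y_{i,0}$, and one leaf for each $i$. Join the unit cubes to the root and each smaller cube to its parent. Join the leaf $i$ to the cube of generation $j(i)$ containing $y_{i,0}$.

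Place the root at $0$, each cube at its lowest corner, and the leaf $i$ at $y_{i,0}$. Give each edge the generation of its endpoint farther from the root. There are $n_j\lessapprox2^{jp}$ edges $e$ of generation $j$, and their displacements satisfy $|v_e|\lesssim2^{-j}$.

Put $t_j=c\,(j+1)^{-2}/\max(n_j,2^{jp})$, with $c>0$ so small that $\sum_j3n_jt_j\le1$. Give an edge of generation $j$ the weight $3t_j$. Assign to each edge $e$ an interval $J_e\subset[0,1]$ whose length is the total weight of $e$ and its descendants. We arrange that the intervals of siblings do not overlap, and that the intervals of the children of $e$ lie in $J_e$, at distance at least $t_j$ from its endpoints.

Let $\chi_e(x)=\min\big(1,\operatorname{dist}(x,\mathbb R\setminus J_e)/t_j\big)$, and $f=\sum_ev_e\chi_e$. Then $f=y_{i,0}$ on the middle third of the interval of the leaf $i$. We call this middle third a *plateau*; it has length $t_{j(i)}$.

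The generation $j$ part of $f$ has size $O(2^{-j})$ and Lipschitz constant $O(2^{-j}/t_j)$. Since $1/t_j\lessapprox2^{jp}$, the curve $f$ is $\alpha$-Hölder for every $\alpha<1/p$.

**Step 2: From the interval to the cube.** Construct a Cantor set $C\subset[\frac14,\frac34]$ by removing, at step $m$, the middle proportion $(m+2)^{-2}$ of each interval. The generation $m$ cubes of $C^n$ have side comparable to $2^{-m}$, and mutual distances $\gtrsim2^{-m}(m+1)^{-2}$. Match them, compatibly with inclusion, with the dyadic intervals of length $2^{-nm}$. This defines a map $Z:C^n\to[0,1]$.

In the $i$th plateau, choose such an interval of length comparable to $t_{j(i)}$, and let $Q_i$ be the matching cube. These cubes are disjoint. They satisfy (6.3), because $|Q_i|^n$ is comparable to $t_{j(i)}$.

Set $X=f\circ Z$ on $C^n$ and $X=y_{i,0}$ on $Q_i$. Take two points of this domain which do not lie in a common $Q_i$, and let $m$ be the last generation in which they share a cube. They lie in distinct cubes of generation $m+1$, so their distance is $\gtrsim2^{-m}(m+2)^{-2}$. Their values differ by $O(2^{-nm\alpha})$ for every $\alpha<1/p$.

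Thus $X$ has the concave modulus of continuity $\inf_{\sigma<\rho}C_\sigma r^\sigma$. Extend each coordinate to $I$ with this modulus, by McShane's theorem. Finally, multiply by a smooth cutoff which equals one on $[\frac14,\frac34]^n$. ∎

### 6.3. Proof of Theorem 6.1

Let $T\in\mathcal D_p$ be closed. Take $A_i$, $X$ and $Q_i$ from Lemmas 6.2 and 6.3.

**Step 1: A Latin square in each plateau.** In the interior of each side of $Q_i$, choose $q$ disjoint closed intervals, in proportions independent of $i$. Their products are boxes $Q_{i,\mathbf m}$, indexed by $\mathbf m\in(\mathbb Z/q)^n$. Write $\bar{\mathbf m}=m_1+\dots+m_n\in\mathbb Z/q$.

Add to $X$ a function supported in $Q_i$, of size $O(2^{-j(i)})$ and Lipschitz constant $O(2^{-j(i)}/|Q_i|)$, so that

$$X=y_{i,\bar{\mathbf m}}\quad\text{on }Q_{i,\mathbf m}.$$

By (6.3) and the disjointness of the supports, $X$ is still $(\rho-)$-Hölder. By Proposition 3.2, it has a closed lift $\mathbb X^0=(X,\mathbf x,\Phi)\in\mathrm{RM}^{\rho-}$.

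**Step 2: Inserting the atoms.** For an $n$-box $F$ and a smooth $n$-form $\omega$, put

$$\Psi_F(\omega)=\sum_i\Psi^i_F(\omega),\qquad\Psi_F^i(\omega)=q^{1-n}\sum_{\mathbf m}\frac{\operatorname{vol}(F\cap Q_{i,\mathbf m})}{\operatorname{vol}Q_{i,\mathbf m}}\,A_{i,\bar{\mathbf m}}(d\omega).$$

Call $i$ *exceptional* for $F$ if $j(i)=0$ or if $Q_i$ contains a vertex of $F$. The number of exceptional indices is bounded independently of $F$. Let $r=|F|$.

Suppose that $i$ is not exceptional and that $Q_i$ meets $F$. Then in some direction the side of $F$ contains the side of $Q_i$. In particular $|Q_i|\le r$. As the corresponding coordinate of $\mathbf m$ varies, $\bar{\mathbf m}$ takes every value once and the volume fraction is unchanged. Therefore

$$\Psi^i_F(\omega)=\theta\,A_i(d\omega)\quad\text{for some }\theta\in[0,1]. \tag{6.4}$$

By (6.1), the series defining $\Psi_F(\omega)$ converges absolutely. It is additive in $F$, and $\Psi_I=T$.

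Next, suppose that $\big|d\omega|_v\big|\lesssim|v-X_F|^{\ell-n-1}$ for some $\ell\ge n+1$. If $F$ meets $Q_{i,\mathbf m}$, then $y_{i,\bar{\mathbf m}}\in X(F)$. By Lemma 6.2(1) and (6.3), every $i$ satisfies

$$|\Psi^i_F(\omega)|\lesssim\min\Big(1,\frac r{|Q_i|}\Big)^n|Q_i|^{(n+1)\sigma}\,r^{(\ell-n-1)\sigma}\le r^{\ell\sigma}. \tag{6.5}$$

The last inequality uses $(n+1)\sigma\le n$.

For $\omega\in P^n_{\le N}$, only exceptional indices contribute, by (6.4) and Lemma 6.2(2). Also $\sup_F|\Psi_F^i(\omega)|\to0$ as $i\to\infty$. So the series converges uniformly, and $\Psi(\omega)$ is a cochain.

Now $\Psi$ vanishes on exact forms, and (6.5) gives the Hölder bounds. Hence $\mathbb X^1=(X,\mathbf x,\Phi+\Psi)$, in which only $n$-forms are affected, is a closed element of $\mathrm{RM}^{\rho-}$.

**Step 3: The current.** Let $\omega$ be smooth. In Theorem 5.1, take $s\in(p-n,N+1-n)$, so that $\mathcal T_u\omega\in P^n_{\le N}$. Take $\sigma<\rho$ with $(s+n)\sigma>n$, so that also $(N+1)\sigma>n$.

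We estimate $\Psi_F(\omega-\mathcal T_{X_F}\omega)$. The exceptional indices contribute $O(r^{(N+1)\sigma})$, by (6.5) with $\ell=N+1$. By (6.1), (6.3) and (6.4), the others contribute at most a constant times

$$\sum|Q_i|^{(N+1)\sigma}\le r^{(N+1)\sigma-n}\sum|Q_i|^n\lesssim r^{(N+1)\sigma},$$

because the cubes involved are disjoint, meet $F$, and have size at most $r$.

Thus the additive function $\int_F(\mathbb X^0)^*\omega+\Psi_F(\omega)$ satisfies the estimate (5.1) which characterizes $\int_F(\mathbb X^1)^*\omega$. It follows that $T_{\mathbb X^1}=T_{\mathbb X^0}+T$.

Finally, place $\mathbb X^1$ and the mirror image of $\mathbb X^0$ side by side, and rescale the first coordinate. Both are trivial on the common face. The data on boxes which cross this face are determined by multiplicativity and additivity, and they obey the bounds by (2.4). The result is a closed rough membrane with current $T_{\mathbb X^1}-T_{\mathbb X^0}=T$. ∎

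### 6.4. Surfaces with Boundary

For $n=2$ and $X_0=0$, the full signature of $\mathbb X$ is the element $(S(\partial\mathbb X),\Phi_I)$ of $G_1^\infty=\varprojlim G_1^N$.

**Corollary 6.4.** *Let $\rho\le2/3$. An element $(g,\mu)\in G_1^\infty$ is the signature of a $(\rho-)$-rough surface if and only if $g$ is the signature of a $(\rho-)$-rough path and $\mu$ is the restriction to polynomial forms of a current in $\mathcal D_{2/\rho}$.*

*Proof.* The boundary of a rough surface is a rough path, and we have seen that its current lies in $\mathcal D_{2/\rho}$. This proves necessity.

For the converse, first let $x$ be a smooth path starting at $0$, and consider the cone $X_{s,t}=(1-t)x_s$. Its level $\ell$ local data on $[s,s']\times[t,t']$, and on the edges of this rectangle, are universal polynomials in $t$, $x_s$, $t'-t$ and $S(x|_{[s,s']})$. Give $t'-t$ weight one, level $j$ of the signature weight $j$, and the other variables weight zero. Each factor $X-X_F$ or $dX$ contributes weight at least one, so every monomial has weight at least $\ell$.

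Evaluate these polynomials on a $(\rho-)$-rough path with signature $g$. The axioms persist by smooth approximation, and the weights give the bounds. We obtain a $(\rho-)$-rough surface $\mathbb X$. Since $g^{(1)}=0$, it is trivial on its left, top and right edges, and its boundary signature is $g$.

By the relation defining $G_1^N$, the current $\mu-T_{\mathbb X}\in\mathcal D_{2/\rho}$ is closed. Theorem 6.1 realizes it by a closed rough surface, which we attach to the right edge of $\mathbb X$. ∎

**Remark 6.5.** The restriction on $\rho$ in Theorem 6.1 is sharp. Suppose that $n/(n+1)<\rho\le1$ and $V=\mathbb R^{n+1}$. Then $X(I)$ is a compact null set. By smooth approximation, the compactly supported filling of the current of a closed rough membrane agrees, off $X(I)$, with the integer winding number of $X$. So one half of the current of a round sphere does not occur, although it satisfies both conditions defining $\mathcal D_{n/\rho}$.

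## 7. Conclusion and Outlook

We have shown that rough surfaces and membranes form the completion of the smooth maps, up to an arbitrarily small loss of regularity. Integration of forms and surface holonomy extend uniquely to this completion, and below the Züst threshold the closed signatures have an exact description. Three questions remain.

- **Mixed increments.** Are smooth surfaces also dense for the stronger metrics of [Lee24]? By Remark 2.4, the lifting step of our proof fails there for some exponents, so another argument is needed.
- **Curved domains.** Our membranes are indexed by boxes parallel to the axes. Is there a version of Theorem 4.1 which is uniform over bounded families of smooth curves and surfaces in the domain?
- **Embedded approximations.** Which rough membranes in $\mathbb R^{n+1}$ are limits of embeddings?
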